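\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^{\infty,2}}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A direct solution of the three lines problem]{A direct solution of the three lines problem behind the Cwikel--Lieb--Rozenblum and Lieb--Thirring bounds}
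\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho Corso and Ried solved a minimization problem that governs upper bounds on the Cwikel--Lieb--Rozenblum (CLR) and Lieb--Thirring (LT) constants, by converting it into an extremal problem of three lines type. We give a short, self-contained proof of their result, including uniqueness and the explicit formula for the optimizer. Every competitor in the minimization problem turns out to be a formula that reproduces an interior value of a holomorphic function on a strip from its boundary values. H\"older's inequality then compares the two problems, and one residue computation produces the case of equality. We use no convex duality theorem, no Euler--Lagrange equation and no results on Hardy spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The proofs of the CLR inequality in \cite{HKRV23} and of the LT inequality in \cite{FHJN21} both lead to the quantity
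\begin{equation}\label{eq:primal}
M_\gamma:=\inf_{m_1,m_2}\big(\norm{m_1}\,\norm{m_2}\big)^{\gamma-2}\int_0^\infty|(m_1\star m_2)(t)-t|^2\,t^{-\gamma}\,\frac{\mathrm dt}{t},\qquad\gamma>2.
\end{equation}
Here $m_1,m_2\in L^2(\R_+,\frac{\mathrm ds}{s})$ are complex valued, $\norm\cdot$ is the norm of that space, and $(m_1\star m_2)(t)=\int_0^\infty m_1(t/s)m_2(s)\frac{\mathrm ds}{s}$. Pairs for which the integral in \eqref{eq:primal} diverges are discarded.

Carvalho Corso and Ried \cite{CCR24} determined $M_\gamma$ through a variant of Hadamard's three lines lemma. The purpose of this article is to prove their theorem by a direct verification. We begin with the class of functions in which it is stated. Let $S:=\{0<\Im z<1\}$ and $S_-:=\{-1<\Im z<0\}$. We write $h_y(x):=h(x+\ii y)$, and $\norm\cdot_p$ for the norm of $L^p(\R)$.

\begin{definition}[The space $\HH$, \cite{CCR24}]\label{def:H}
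The space $\HH(S)$ consists of the holomorphic functions $h:S\to\C$ with
\[
\sup_{0<y<1}\ \inf_{f+g=h_y}\Big(\frac{\norm f_\infty}{1-y}+\frac{\norm g_2}{y}\Big)<\infty .
\]
The space $\HH(S_-)$ is its image under the reflection $h\mapsto h^*$, where $h^*(z):=\overline{h(\bar z)}$.
\end{definition}

For $h\in\HH(S)$, the functions $h_y$ converge as tempered distributions to some $h_0\in L^\infty(\R)$ as $y\downarrow0$, and to some $h_1\in L^2(\R)$ as $y\uparrow1$. We prove this in Lemma~\ref{lem:boundary}. By reflection, functions in $\HH(S_-)$ have boundary values $h_0$ and $h_{-1}$. Throughout, we set
\[
a:=2/\gamma\in(0,1).
\]

\subsection{Main results}
The following two statements contain Theorems 1.2 and 1.3 of \cite{CCR24}.

\begin{theorem}[Three lines problem]\label{thm:main}
For every $\gamma>2$,
\begin{equation}\label{eq:main}
M_\gamma=16\pi\,\frac{(\gamma-2)^{\gamma-2}}{\gamma^{\gamma+1}}\,H^\gamma,\qquad\text{where}\quad H:=\max_{0\ne h\in\HH(S_-)}\frac{\norm{h_{-a}}_\infty}{\norm{h_0}_\infty^{1-a}\norm{h_{-1}}_2^{a}}.
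\end{equation}
The maximum is attained. The maximizers form a single orbit under the symmetries
\begin{equation}\label{eq:sym}
h(z)\mapsto\beta\,h(z-\alpha)\,\e^{\ii\omega z},\qquad\alpha,\omega\in\R,\quad\beta\in\C\setminus\{0\}.
\end{equation}
\end{theorem}

\begin{theorem}[Formula for the maximizer]\label{thm:opt}
Let $b:=2-a$ and
\begin{equation}\label{eq:phi}
\phi(z):=\ii\int_0^\infty\frac{\cosh(ak)}{k\sinh^2k}\,(kz-\sin kz)\dd k,\qquad|\Im z|<b.
\end{equation}
Then $\e^{-\phi}$ is a maximizer in \eqref{eq:main}. It agrees, up to \eqref{eq:sym}, with the function $B_\gamma\e^{\theta_\gamma}$, where
\[
B_\gamma(z):=\frac{z-\ii b}{z+\ii b},\qquad
\theta_\gamma(z):=\frac1{2\pi}\lim_{\epsilon\downarrow0}\int_{|k|\ge\epsilon}\frac{g_\gamma(k)(\e^{\ii zk}-\ii zk)}{k(\cosh2k-1)}\dd k,
\]
and $g_\gamma(k):=\pi\big(2\e^{-(2-a)|k|}+\e^{-a|k|}-\e^{-(4-a)|k|}\big)$.
\end{theorem}

Formula \eqref{eq:phi} also gives quick access to the value of $H$. This value was found by Carvalho Corso \cite{CC24}, who wrote it in terms of the Clausen function.

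\begin{corollary}[Optimal value]\label{cor:value}
We have
\begin{equation}\label{eq:value}
H^\gamma=\frac{\sin\pi a}{a}\exp\Big(-\frac2a\int_0^a\pi r\cot(\pi r)\dd r\Big).
\end{equation}
\end{corollary}

\subsection{Applications and earlier work}
Let $L_{0,d,\sigma}$ and $L_{1,d,\sigma}$ be the optimal CLR and LT constants for $(-\Delta)^\sigma+V$ on $\R^d$, and let a superscript ``cl'' denote their semiclassical values. As explained in \cite[Section 1.2]{CCR24}, combining \eqref{eq:main} with \cite[Theorem 1.3]{HKRV23} and \cite[Theorem 2]{FHJN21} gives
\[
\frac{L_{0,d,\sigma}}{L^{\rm cl}_{0,d,\sigma}}\le4\pi H^\gamma\quad\Big(\gamma=\frac d\sigma>2\Big),\qquad
\frac{L_{1,d,\sigma}}{L^{\rm cl}_{1,d,\sigma}}\le4\pi(1-a)^{1/a}H^\gamma\quad\Big(\gamma=2+\frac d\sigma\Big).
\]
For $d=\sigma=1$ the second bound is about $1.44655$. Read and Schulz \cite{RS26} have since obtained the better factor $2/\sqrt3$ for $\sigma=1$ and all $d$, by a different method. The present article contains no new spectral bound.

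We know of two earlier solutions of the three lines problem. The proof in \cite{CCR24} has four parts:
\begin{itemize}
\item the computation of a Fenchel conjugate and an application of Fenchel--Rockafellar duality;
\item a characterization of the boundary values of mixed Hardy spaces, which uses the theorem of F. and M. Riesz in the $L^1$ case;
\item an Euler--Lagrange equation and its translation into the complex plane;
\item the solution of that equation by a Blaschke factor and principal value distributions.
\end{itemize}
Carvalho Corso \cite{CC24} simplified the last part and treated all pairs of boundary exponents, whereas we consider only the pair $(\infty,2)$. He retains the boundary value theory, the convex duality and the Euler--Lagrange equations. From these he finds the product of the primal and dual optimizers by Schwarz reflection and Liouville's theorem, and then writes the optimizer as the exponential of a Poisson integral. For the link with $M_\gamma$ he relies on \cite{CCR24}. Our function $\Phi$ below is his optimizer, up to \eqref{eq:sym}.

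Several of our ingredients are borrowed. The factorization in Lemma~\ref{lem:pairs} and the contour shift with weak limits in Lemma~\ref{lem:boundary} follow \cite{CCR24}. Dividing by a zero-free function of prescribed boundary modulus before applying Poisson's formula is a classical device going back to Szeg\H o, and pairing an extremal function with an extremal kernel is classical as well \cite{RS53}. Particularly close in spirit is the work of Akopyan \cite{Ako19}. For domains with rectifiable Jordan boundary, he proved sharp two-constants inequalities with weighted $L^p$ norms and solved the associated optimal recovery problems.

What we add is the observation that one elementary identity, Proposition~\ref{prop:reproduce}, connects \eqref{eq:primal} directly with $\HH$. This identity takes the place of the first three parts above. The fourth is reduced to a residue computation and the absolutely convergent integral \eqref{eq:phi}.

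\subsection{Outline of the proof}
After a Fourier transform, a competitor in \eqref{eq:primal} is a pair $(u,v)\in L^1\times L^2$ such that
\[
h(\ii a)=\int_\R u\,h_0+\int_\R v\,h_1
\]
holds for the exponentials $h(z)=\e^{-\ii kz}$. Gaussian smoothing extends this identity to every $h\in\HH(S)$. By H\"older's inequality, each pair therefore bounds the three lines quotient of each $h$.

Poisson's formula for the strip is one such identity, with $(u,v)=(P,Q)$ the two Poisson kernels. Suppose that $\Phi$ has no zeros and satisfies $|\Phi_0|=1$ and $|\Phi_1|^2=Q$. Poisson's formula for $h/\Phi$ then gives another pair, proportional to $(P\overline{\Phi_0},\overline{\Phi_1})$. For this pair and $h=\Phi$, H\"older's inequality is an equality, so both problems are solved at once. Uniqueness comes from the equality case of the Cauchy--Schwarz inequality.

\subsection{Overview of the article}
Section~\ref{sec:pairs} introduces the pairs $(u,v)$, and Section~\ref{sec:strip} proves the reproducing identity. In Section~\ref{sec:opt} we construct $\Phi$ and prove both theorems. Section~\ref{sec:value}, which they do not need, contains the proof of Corollary~\ref{cor:value}.

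\section{Formulation over \texorpdfstring{$L^1\times L^2$}{L1 x L2}}\label{sec:pairs}

In this section we remove the convolution from \eqref{eq:primal}. Our Fourier transform is $\widehat f(k)=\int_\R f(x)\e^{-\ii kx}\dd x$.

\begin{definition}[Admissible pairs]
A pair $(u,v)\in L^1(\R)\times L^2(\R)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\widehat u(k)+\e^k\,\widehat v(k)=\e^{ak}\qquad\text{for a.e. }k\in\R.
\end{equation}
Its \emph{cost} is
\[
N(u,v):=\Big(\frac{\norm u_1}{1-a}\Big)^{1-a}\Big(\frac{\norm v_2}{a}\Big)^a .
\]
\end{definition}

\begin{lemma}[Reformulation]\label{lem:pairs}
With the infimum taken over admissible pairs,
\[
M_\gamma=16\pi\,\frac{(\gamma-2)^{\gamma-2}}{\gamma^{\gamma+1}}\,\big(\inf N(u,v)\big)^\gamma .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, the relation $\sqrt a\,m_j(\e^{ak})=(2\pi)^{-1/2}\widehat{f_j}(k)$ defines a unitary map $m_j\mapsto f_j$ onto $L^2(\R)$. With $u:=f_1f_2$ we have
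\[
(m_1\star m_2)(\e^{ak})=\frac1{2\pi}(\widehat{f_1}*\widehat{f_2})(k)=\widehat u(k).
\]
The substitution $t=\e^{ak}$ turns the integral in \eqref{eq:primal} into $a\int_\R|\e^{ak}-\widehat u(k)|^2\e^{-2k}\dd k$. This is finite exactly when $u$ belongs to an admissible pair $(u,v)$, and then it equals $2\pi a\norm v_2^2$.

Moreover, $\norm{f_1}_2\norm{f_2}_2\ge\norm u_1$, and every $u\in L^1$ has a factorization with $|f_1|=|f_2|$, for which equality holds. Hence
\[
M_\gamma=2\pi a\inf\norm u_1^{\gamma-2}\norm v_2^2=2\pi a^3(1-a)^{\gamma-2}\inf N(u,v)^\gamma .
\]
Inserting $a=2/\gamma$ gives the claim.
\end{proof}

\section{Admissible pairs in the complex plane}\label{sec:strip}

We now show that an admissible pair recovers $h(\ii a)$ from the boundary values of any $h\in\HH(S)$. The only tool is the heat kernel
\[
G_\epsilon(z):=\frac{\e^{-z^2/(4\epsilon)}}{\sqrt{4\pi\epsilon}}=\frac1{2\pi}\int_\R\e^{-\epsilon k^2-\ii kz}\dd k,\qquad z\in\C,\quad\epsilon>0.
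\]

\subsection{Boundary values}

\begin{lemma}[Boundary values and smoothing]\label{lem:boundary}
Every $h\in\HH(S)$ has boundary values $h_0\in L^\infty(\R)$ and $h_1\in L^2(\R)$ in the sense of tempered distributions. For $z\in\C$ and $\epsilon>0$, the integral
\begin{equation}\label{eq:smooth}
h^\epsilon(z):=\int_\R h_y(t)\,G_\epsilon(z-t-\ii y)\dd t
\end{equation}
does not depend on $y\in[0,1]$, and $h^\epsilon\to h$ pointwise on $S$ as $\epsilon\downarrow0$. In particular, either boundary value determines $h$.
\end{lemma}

\begin{proof}
Write $h_y=f_y+g_y$ with $\norm{f_y}_\infty\le C(1-y)$ and $\norm{g_y}_2\le Cy$. Then
\[
\int_\R|h_y\chi|\le C(\norm\chi_1+\norm\chi_2)\qquad\text{for all }\chi\in L^1\cap L^2\text{ and }0<y<1.
\]
So $w\mapsto|h(w)G_\epsilon(z-w)|$ is integrable over $S$ with respect to area. Its integrals over the segments $\pm R+\ii(0,1)$ therefore tend to zero along some sequence $R\to\infty$. Cauchy's theorem now shows that \eqref{eq:smooth} is independent of $y\in(0,1)$.

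Every sequence $y_n\downarrow0$ has a subsequence along which $f_{y_n}$ converges weak-$*$ in $L^\infty$ to some $h_0$. Since $\norm{g_{y_n}}_2\to0$, along this subsequence
\[
\int_\R h_{y_n}\chi_n\to\int_\R h_0\chi\qquad\text{whenever }\chi_n\to\chi\text{ in }L^1\cap L^2 .
\]
The choice $\chi_n(t)=G_\epsilon(z-t-\ii y_n)$ extends \eqref{eq:smooth} to $y=0$. Thus $G_\epsilon*h_0$ is the restriction of $h^\epsilon$ to $\R$ for every $\epsilon$, so $h_0$ does not depend on the subsequence. It follows that $h_y\to h_0$ as $y\downarrow0$. The same argument applies as $y\uparrow1$, where $\norm{f_y}_\infty\to0$ and $g_y$ is bounded in $L^2$.

Finally, \eqref{eq:smooth} gives
\begin{equation}\label{eq:conv}
h^\epsilon(x+\ii y)=(G_\epsilon*h_y)(x),\qquad0\le y\le1.
\end{equation}
For $0<y<1$ the function $h_y$ is continuous and lies in $L^\infty+L^2$, so the right side tends to $h_y(x)$.
\end{proof}

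\subsection{The reproducing identity}

\begin{proposition}[Reproducing identity]\label{prop:reproduce}
If $(u,v)$ is admissible and $h\in\HH(S)$, then
\begin{equation}\label{eq:reproduce}
h(\ii a)=\int_\R u\,h_0+\int_\R v\,h_1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:smooth} with $y=1$ and Plancherel's theorem, $h^\epsilon$ is a superposition of exponentials:
\[
h^\epsilon(z)=\int_\R\psi(k)\e^{-\ii kz}\dd k,\qquad\psi(k):=\frac1{2\pi}\e^{-\epsilon k^2-k}\,\widehat{h_1}(-k).
\]
For each real $y$, the function $\e^{yk}\psi(k)$ lies in $L^1\cap L^2$ and has Fourier transform $h^\epsilon_y$. We multiply \eqref{eq:adm} by $\psi$ and integrate. Using \eqref{eq:conv} and the evenness of $G_\epsilon$, we obtain
\[
h^\epsilon(\ii a)=\int_\R u\,h^\epsilon_0+\int_\R v\,h^\epsilon_1=\int_\R(G_\epsilon*u)\,h_0+\int_\R(G_\epsilon*v)\,h_1 .
\]
As $\epsilon\downarrow0$, we have $G_\epsilon*u\to u$ in $L^1$, $G_\epsilon*v\to v$ in $L^2$ and $h^\epsilon(\ii a)\to h(\ii a)$.
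\end{proof}

By Lemma~\ref{lem:boundary}, a nonzero $h\in\HH(S)$ has nonzero boundary values, so we may define
\[
\mathcal R(h):=\frac{\norm{h_a}_\infty}{\norm{h_0}_\infty^{1-a}\norm{h_1}_2^a}.
\]
The symmetries \eqref{eq:sym} preserve $\HH(S)$. They multiply $\norm{h_y}_p$ by $|\beta|\e^{-\omega y}$, and hence they preserve $\mathcal R$.

\begin{corollary}[Comparison of the two problems]\label{cor:weak}
For every nonzero $h\in\HH(S)$ and every admissible pair, $\mathcal R(h)\le N(u,v)$.
\end{corollary}

\begin{proof}
Put $A:=\norm u_1\norm{h_0}_\infty$ and $B:=\norm v_2\norm{h_1}_2$. Applying \eqref{eq:reproduce} and H\"older's inequality to $z\mapsto h(z+x)\e^{\ii\omega z}$ yields
\[
|h(x+\ii a)|\le\e^{a\omega}A+\e^{-(1-a)\omega}B\qquad\text{for all }x,\omega\in\R.
\]
The infimum of the right side over $\omega$ is $\big(A/(1-a)\big)^{1-a}(B/a)^a$.
\end{proof}

\section{The optimizers}\label{sec:opt}

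It remains to exhibit a function and a pair for which Corollary~\ref{cor:weak} is an equality.

\subsection{Construction}
The Poisson kernels of $S$ at the point $\ii a$ are the positive functions
\[
P(x):=\frac{\sin\pi a}{2(\cosh\pi x-\cos\pi a)},\qquad Q(x):=\frac{\sin\pi a}{2(\cosh\pi x+\cos\pi a)}.
\]
Regarded as a meromorphic function, $P$ has exactly one pole in $\overline S$, located at $\ii a$ and with residue $1/(2\pi\ii)$. Also $P(x+\ii)=-Q(x)$, and $P(z)=O(\e^{-\pi|\Re z|})$ as $|\Re z|\to\infty$. The residue theorem therefore gives
\begin{equation}\label{eq:poisson}
F(\ii a)=\int_\R P\,F_0+\int_\R Q\,F_1
\end{equation}
for every $F$ that is holomorphic near $\overline S$ and satisfies $|F(z)|\le C\e^{\pi|\Re z|/2}$ on $\overline S$. The choices $F(z)=z$ and $F=1$ show that
\begin{equation}\label{eq:mass}
\int_\R Q=a,\qquad\int_\R P=1-a .
\end{equation}

The integrand in \eqref{eq:phi} is bounded near $k=0$ and decays exponentially as $k\to\infty$, locally uniformly in $|\Im z|<b$. Thus $\phi$ is holomorphic in that strip, which contains $\overline S$ because $b>1$. It is real on the imaginary axis. We set
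\begin{equation}\label{eq:Phi}
\Phi(z):=\e^{\ii\lambda z+\phi(z)},
\end{equation}
where $\lambda\in\R$ is fixed by the condition $\Phi(\ii)^2=Q(0)=\frac12\tan\frac{\pi a}2$.

\begin{lemma}[Modulus of $\Phi$]\label{lem:Phi}
We have $|\Phi_0|=1$ and $|\Phi_1|^2=Q$. Moreover,
\begin{equation}\label{eq:growth}
\log|\Phi(x+\ii y)|=-\frac\pi2\,y|x|+O(1)\qquad\text{uniformly on }\overline S,
\end{equation}
and $\Phi\in\HH(S)$.
\end{lemma}

\begin{proof}
Taking real parts in \eqref{eq:phi} gives, for $0\le y\le1$,
\begin{equation}\label{eq:mod}
\log\frac{|\Phi(x+\ii y)|}{\Phi(\ii y)}=-\int_0^\infty w_y(k)(1-\cos kx)\dd k,\qquad w_y(k):=\frac{\cosh(ak)\sinh(yk)}{k\sinh^2k}.
\end{equation}
In particular $|\Phi_0|=\Phi(0)=1$. Uniformly in $y\in[0,1]$, the difference $w_y(k)-y/k^2$ is $O(1)$ for $k\le1$ and $O(k^{-2})$ for $k\ge1$. Since $\int_0^\infty(1-\cos kx)k^{-2}\dd k=\pi|x|/2$, this proves \eqref{eq:growth}.

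By \eqref{eq:growth}, $\norm{\Phi_y}_\infty$ is bounded for $y\le\frac12$ and $\norm{\Phi_y}_2$ is bounded for $y\ge\frac12$. Hence $\Phi\in\HH(S)$: in Definition~\ref{def:H}, take $g=0$ in the first range and $f=0$ in the second. As $\Phi$ is bounded and continuous on $\overline S$, its boundary values are the pointwise ones.

To compute $|\Phi_1|$, let
\[
I(\zeta):=\int_0^\infty\frac{1-\cos k\zeta}{k\sinh k}\dd k,\qquad|\Im\zeta|<1 .
\]
For real $\zeta$, the expansion $1/\sinh k=2\sum_{n\ge1\text{ odd}}\e^{-nk}$ gives $I(\zeta)=\sum_{n\ge1\text{ odd}}\log(1+\zeta^2/n^2)$. By the product formula for $\cosh$ and analytic continuation,
\begin{equation}\label{eq:I}
\e^{I(\zeta)}=\cosh(\pi\zeta/2),\qquad|\Im\zeta|<1 .
\end{equation}
For $y=1$ the right side of \eqref{eq:mod} is $I(\ii a)-\Re I(x+\ii a)$. Therefore
\[
\frac{|\Phi_1(x)|^2}{\Phi(\ii)^2}=\frac{\cos^2(\pi a/2)}{|\cosh(\pi(x+\ii a)/2)|^2}=\frac{1+\cos\pi a}{\cosh\pi x+\cos\pi a}=\frac{Q(x)}{Q(0)}.\qedhere
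\]
\end{proof}

\begin{remark}
Integrals of the type \eqref{eq:phi} are familiar from the theory of difference equations. Up to an exponential factor, $1/\Phi$ is a product of two shifted hyperbolic gamma functions of Ruijsenaars \cite{Rui97}. We do not use this fact.
\end{remark}

\begin{lemma}[The optimal pair]\label{lem:pair}
Let $c:=\Phi(\ii a)>0$. The pair
\[
u_*:=c\,P\,\overline{\Phi_0},\qquad v_*:=c\,\overline{\Phi_1}
\]
is admissible, and $\norm{u_*}_1=c(1-a)$, $\norm{v_*}_2=c\sqrt a$.
\end{lemma}

\begin{proof}
The norms follow from Lemma~\ref{lem:Phi} and \eqref{eq:mass}. By \eqref{eq:growth}, formula \eqref{eq:poisson} applies to $F(z)=c\,\e^{-\ii kz}/\Phi(z)$ for each $k\in\R$. Since $1/\Phi_0=\overline{\Phi_0}$ and $Q/\Phi_1=\overline{\Phi_1}$, it reads $\e^{ak}=\widehat{u_*}(k)+\e^k\widehat{v_*}(k)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
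The reflection $h\mapsto h^*$ turns the quotient in \eqref{eq:main} into $\mathcal R$ and maps orbits of \eqref{eq:sym} to orbits. We may thus work on $S$.

\emph{Value and existence.} We have $\norm{\Phi_0}_\infty=1$, $\norm{\Phi_1}_2=\sqrt a$ and $\norm{\Phi_a}_\infty\ge c$. Together with Lemma~\ref{lem:pair}, this gives
\[
\mathcal R(\Phi)\ge c\,a^{-a/2}=N(u_*,v_*).
\]
By Corollary~\ref{cor:weak}, it follows that $\Phi$ maximizes $\mathcal R$, that $(u_*,v_*)$ minimizes $N$, and that
\begin{equation}\label{eq:H}
H=\max\mathcal R=\min N=c\,a^{-a/2}.
\end{equation}
Lemma~\ref{lem:pairs} now yields \eqref{eq:main}.

\emph{Uniqueness.} Let $h$ be a maximizer. Using $\beta$ and $\omega$ in \eqref{eq:sym}, we arrange that $\norm{h_0}_\infty=1$ and $\norm{h_1}_2=\sqrt a$. Then $\norm{h_a}_\infty=c$ by \eqref{eq:H}. Proposition~\ref{prop:reproduce}, applied to $(u_*,v_*)$ and $h(\cdot+x)$, gives
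\[
\frac{|h(x+\ii a)|}{c}\le1-a+|\Gamma(x)|,\qquad\Gamma(x):=\int_\R\overline{\Phi_1(t)}\,h_1(t+x)\dd t .
\]
Hence $\sup|\Gamma|\ge a$. As a convolution of two $L^2$ functions, $\Gamma$ is continuous and vanishes at infinity. So there is a point $x_0$ with
\[
|\Gamma(x_0)|\ge a=\norm{\Phi_1}_2\norm{h_1}_2 .
\]
This is the equality case of the Cauchy--Schwarz inequality, so $h_1(\cdot+x_0)=\beta\Phi_1$ for some $\beta\ne0$. By Lemma~\ref{lem:boundary}, $h(\cdot+x_0)=\beta\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Since $\phi^*=-\phi$, the maximizer $\Phi^*$ on $S_-$ equals $\e^{-\ii\lambda z}\e^{-\phi(z)}$. Thus $\e^{-\phi}$ is a maximizer too.

In the definition of $\theta_\gamma$, combine the contributions of $k$ and $-k$, and use
\[
\frac{g_\gamma(k)}{2\pi}=\cosh(ak)-2\e^{-bk}\sinh^2k,\qquad k>0 .
\]
This shows that $\theta_\gamma$ is holomorphic in $|\Im z|<b$, with
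\[
\theta_\gamma(z)=\frac{\ii}{2\pi}\int_0^\infty\frac{g_\gamma(k)(\sin kz-kz)}{k\sinh^2k}\dd k=-\phi(z)-2\ii\int_0^\infty\e^{-bk}\,\frac{\sin kz-kz}{k}\dd k .
\]
For real $z$ the last integral equals $\arctan(z/b)-z/b$, and $\e^{-2\ii\arctan(z/b)}=-1/B_\gamma(z)$. By analytic continuation,
\[
B_\gamma(z)\,\e^{\theta_\gamma(z)}=-\e^{2\ii z/b}\,\e^{-\phi(z)},\qquad|\Im z|<b .\qedhere
\]
\end{proof}

\begin{remark}[The original problem]
The infimum in \eqref{eq:primal} is attained as well. By the proof of Lemma~\ref{lem:pairs}, any factorization $u_*=f_1f_2$ with $|f_1|=|f_2|$ provides a minimizer $(m_1,m_2)$.
\end{remark}

\section{The value of the constant}\label{sec:value}

We finish by evaluating the right side of \eqref{eq:H}.

\begin{proof}[Proof of Corollary~\ref{cor:value}]
By \eqref{eq:Phi} and \eqref{eq:H},
\[
H^\gamma=\frac{c^{2/a}}a=\frac{\tan(\pi a/2)}{2a}\exp\Big(\frac2a\big(\phi(\ii a)-a\phi(\ii)\big)\Big).
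\]
From \eqref{eq:phi} we read off $\phi(\ii a)-a\phi(\ii)=L(a)+aI(\ii a)$, where
\[
L(s):=\int_0^\infty\frac{\frac12\sinh(2sk)-s\sinh k}{k\sinh^2k}\dd k,\qquad|s|<1 .
\]
In view of \eqref{eq:I}, this gives
\begin{equation}\label{eq:HL}
H^\gamma=\frac{\sin\pi a}{4a}\,\e^{2L(a)/a}.
\end{equation}
Differentiating under the integral and expanding $1/\sinh^2k=4\sum_{n\ge1}n\e^{-2nk}$, we find
\[
L'(s)-L'(0)=\int_0^\infty\frac{\cosh(2sk)-1}{\sinh^2k}\dd k=\sum_{n\ge1}\frac{2s^2}{n^2-s^2}=1-\pi s\cot\pi s .
\]
Since $L(0)=L(\frac12)=0$ and $\int_0^{1/2}\pi r\cot(\pi r)\dd r=\frac12\log2$, it follows that
\[
L(s)=s\log2-\int_0^s\pi r\cot(\pi r)\dd r .
\]
Inserting this into \eqref{eq:HL} proves \eqref{eq:value}.
\end{proof}

For example, $\gamma=4$ gives $H^4=\frac12$ and $M_4=\pi/32\approx0.09817477$, while $4\pi H^\gamma\to4\pi^2\e^{-2}\approx5.34282$ as $\gamma\to\infty$. Both values agree with the numerical results in \cite{CCR24}.

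\end{document}
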